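\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\CF}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\NF}{\mathcal N}

\begin{document}

\title{Leftmost cycles in planar transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamann's theorem that finitely many orbits of cycles generate all closed walks of a locally finite quasi-transitive planar graph, and hence its first homology group. The proof needs only elementary facts about finite plane graphs. It uses no nested set of cycles, no reduction to $3$-connected graphs and no uniqueness theorem for embeddings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

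Call a group \emph{planar} when its Cayley graph for some finite generating set can be drawn in the plane without crossings. By a theorem of Droms~\cite{Droms}, which rests on work of Maskit~\cite{Maskit}, such groups have finite presentations. Hamann~\cite{H-Planar} found a combinatorial proof that applies to all locally finite quasi-transitive planar graphs. The aim of this paper is a simpler proof of his theorem. Its statement needs two definitions.

A set $\CF$ of cycles of a graph \emph{generates} a closed walk if that walk becomes null-homotopic once a disc is attached along every member of~$\CF$. A cycle is \emph{indecomposable} if the shorter cycles do not generate it.

\begin{thm}[Hamann]\label{thm_main}
Suppose that a group $\Gamma$ acts on a locally finite planar graph~$G$ with finitely many orbits of vertices. Then the indecomposable cycles of~$G$ generate all closed walks and form finitely many $\Gamma$-orbits.
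\end{thm}

The results on homology and on fundamental groups announced in the abstract of~\cite{H-Planar} follow at once. We write $\FF_S$ for the free group on a set~$S$.

\begin{thm}[Hamann]\label{thm_hom}
For $G$ and $\Gamma$ as in Theorem~\ref{thm_main}, finitely many $\Gamma$-orbits of cycles generate $H_1(G;\mathbb Z)$.
\end{thm}

\begin{thm}[Hamann]\label{thm_pi}
If the Cayley graph $G$ of a group with respect to a finite generating set~$S$ is planar, then $\pi_1(G)$ is generated by finitely many $\FF_S$-orbits.
\end{thm}

Hamann's proof has three stages. Blocks and Tutte decompositions~\cite{DSS} reduce the problem to $3$-connected graphs, whose embeddings are unique~\cite{Imrich,Whitney}. For these graphs, a transfinite recursion yields an invariant nested generating set. Finally, the graph is cut along an orbit of this set, and everything is repeated for the pieces in an induction on degree sequences. Dunwoody's proof~\cite{Dunwoody} that the graphs in question are accessible also passes through $3$-connected graphs, to which it applies tracks on surfaces; see Bowditch~\cite{Bowditch} for that approach to Maskit's theorem. The later structure theorem of Giocanti~\cite{Giocanti} takes Hamann's results as its input.

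We omit all three stages and count the \emph{lengths} of indecomposable cycles directly. Consider those of length at most~$N$. Among the ones through a given path $p$ of length~$2$ there is a leftmost one, and every length that occurs at all is the length of such a leftmost cycle (Section~\ref{sec_left}). Another embedding may have a different leftmost cycle at~$p$, but its length is the same if the two embeddings agree on a ball around~$p$ whose radius does not depend on~$N$ (Section~\ref{sec_comp}). Up to the action of~$\Gamma$ there are finitely many paths~$p$ and finitely many ways to embed these balls. So the number of lengths is bounded independently of~$N$ (Section~\ref{sec_count}).

Several ingredients have earlier sources. The use of indecomposable cycles and the idea of uncrossing them come from \cite[Section~2]{H-Planar}; our proof of the uncrossing lemma is the planar dual of the usual submodularity argument for cuts, cf.~\cite{DD}. Leftmost paths go back to Ford and Fulkerson~\cite{FF}, and Matuschke and Peis~\cite{MP} study the lattice behind them. Proposition~\ref{prop_attained} takes the place of the Kneser-type bound on the number of disjoint tracks used in~\cite{Dunwoody}. Lemma~\ref{lem_span} combines the classical argument with overlapping bridges of a cycle, cf.~\cite{MT}, with the simplest case of the argument of Thomassen and Woess \cite[Proposition~4.2]{TW} for minimal separators.

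Theorems~\ref{thm_hom} and~\ref{thm_pi} are deduced in Section~\ref{sec_cor}. Although we have no need for Hamann's nested generating set, we show in Section~\ref{sec_nested} that it, too, can be obtained in a single step.

\section{Indecomposable cycles}\label{sec_indec}

Our graphs are simple; loops and parallel edges would only contribute generators of length at most~$2$. We write $|C|$ for the length of a cycle~$C$ and $d$ for the distance in the ambient graph. A \emph{$C$-path} is a non-trivial path that has its two ends, but no other vertex and no edge, on~$C$.

In~\cite{H-Planar}, closed walks are generated by concatenation, by rotation and by inserting and deleting spikes $xyx$. If cycles may be traversed in either direction, this agrees with our definition: both say that, up to spikes, the walk is a product of walks $PCP^{-1}$ with $C\in\CF$. Clearly, generation is transitive.

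\begin{lem}\label{lem_basic}
In any graph, the indecomposable cycles generate all closed walks. If $x,y$ are vertices of an indecomposable cycle~$C$, then $C$ contains a shortest $x$--$y$ path of the graph.
\end{lem}

\begin{proof}
A closed walk of length at least~$3$ is a cycle or splits at a repeated vertex into two shorter closed walks. So the first claim follows by induction on the length. If the second one fails, choose a counterexample with $d(x,y)$ minimum. Then a shortest $x$--$y$ path is a $C$-path. With the two $x$--$y$ arcs of~$C$ it forms two cycles that are shorter than~$C$ and generate~$C$, a contradiction.
\end{proof}

All embeddings are into the oriented sphere. The \emph{sides} of an embedded cycle are the two open discs that it bounds. If the cycle $C$ is directed, it has a left side $L(C)$ and a right side. The \emph{spin} of a vertex is the clockwise cyclic order of its edges. We use the following standard facts, see~\cite{MT}.
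\begin{enumerate}[(P1)]
\item Each face $F$ of a finite $2$-connected plane graph is a side of a cycle~$\partial F$, and each edge is incident with exactly two faces.
\item The spin of a vertex on a directed cycle $C$ determines on which side of~$C$ its other edges lie.
\item Two disjoint $C$-paths whose ends alternate on~$C$ lie on different sides of~$C$.
\end{enumerate}

\begin{lem}\label{lem_faces}
Let $C$ and $D$ be indecomposable cycles of a plane graph that share an edge~$e$. Then the two faces of $C\cup D$ incident with~$e$ are bounded by indecomposable cycles, whose lengths are $|C|$ and~$|D|$ in some order.
\end{lem}

\begin{proof}
We may assume $|C|\leq|D|$. The graph $C\cup D$ is $2$-connected. For a face $F$ of it, let $r(F)$ be the least $n$ such that the cycles of length at most~$n$ in the ambient graph generate~$\partial F$. Thus $r(F)\leq|\partial F|$, with equality exactly if $\partial F$ is indecomposable. The faces on either side of~$C$ tile a disc, so their boundaries generate~$C$. Hence each side of~$C$ contains a face with $r\geq|C|$. Likewise, each side of~$D$ contains a face with $r\geq|D|$.

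We claim that some faces $F,F'$ with $r(F)\geq|C|$ and $r(F')\geq|D|$ are separated both by~$C$ and by~$D$. Pick a face with $r\geq|D|$ on each side of~$D$. If $C$ separates these two, we are done. If not, pick a face with $r\geq|C|$ on the side of~$C$ that contains neither of them. It is separated by~$D$ from one of the two, which proves the claim.

An edge of $\partial F\cap\partial F'$ must lie on~$C$, as otherwise $F$ and~$F'$ would be on the same side of~$C$. Similarly it lies on~$D$. So no edge lies on more of the cycles $\partial F,\partial F'$ than of the cycles $C,D$, and we obtain
\begin{equation}\label{eq_count}
|C|+|D|\leq r(F)+r(F')\leq|\partial F|+|\partial F'|\leq|C|+|D|.
\end{equation}
Equality holds throughout. Hence $\partial F$ and $\partial F'$ are indecomposable of lengths $|C|$ and~$|D|$, and both contain~$e$.
\end{proof}

\section{Finding leftmost cycles}\label{sec_left}

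In this section and the next two, $G$ and $\Gamma$ are as in Theorem~\ref{thm_main}. A \emph{turn} is a directed path of length~$2$. Fix $N\in\mathbb N$. For a turn~$p$, let $\CF(p)$ be the set of directed indecomposable cycles of length at most~$N$ that traverse $p$ in its given direction. This set is finite, and it is defined without reference to an embedding.

Now fix an embedding $\varphi$ of~$G$.

\begin{lem}\label{lem_leftmost}
If $\CF(p)$ is not empty, then it has a member $C$ with $L(C)\sub L(D)$ for all $D\in\CF(p)$.
\end{lem}

\begin{proof}
Let $p=uvw$ and $C,D\in\CF(p)$, and let $F$ be the face of $C\cup D$ on the left of the edge~$uv$. Since $v$ has degree~$2$ in $C\cup D$, the cycle $\partial F$ contains~$p$. Directed along~$p$, it belongs to $\CF(p)$ by Lemma~\ref{lem_faces}, and its left side is $F\sub L(C)\cap L(D)$. As $\CF(p)$ is finite, the lemma follows.
\end{proof}

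We call this cycle $C$ the \emph{leftmost cycle} at~$p$ and denote its length by $\lambda(\varphi,p)$.

\begin{prop}\label{prop_attained}
Every indecomposable cycle $C$ of length at most~$N$ contains a turn $p$ with $\lambda(\varphi,p)=|C|$.
\end{prop}

\begin{proof}
Direct $C$ as $v_0v_1\ldots v_n$ with $v_n=v_0$, and let $R$ be its right side. For $1\leq i<n$, let $D_i$ be the leftmost cycle at $v_{i-1}v_iv_{i+1}$. It avoids~$R$, because $L(D_i)\sub L(C)$. For $1\leq i<n$ we construct an indecomposable cycle $E_i$ that avoids~$R$, contains the edges $v_0v_1,\ldots,v_iv_{i+1}$ and has one of the lengths $|D_1|,\ldots,|D_i|$.

Put $E_1=D_1$. For $i>1$, the cycles $E_{i-1}$ and $D_i$ share the edge $v_{i-1}v_i$ and avoid~$R$. Let $E_i$ be the boundary of the face of $E_{i-1}\cup D_i$ that contains~$R$. Since $C$ is the boundary of~$R$, every edge of~$C$ in $E_{i-1}\cup D_i$ lies on~$E_i$. In particular $v_{i-1}v_i$ does. By Lemma~\ref{lem_faces}, the cycle $E_i$ is therefore indecomposable of length $|E_{i-1}|$ or~$|D_i|$, as required.

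The cycle $E_{n-1}$ contains all edges of~$C$, so it equals~$C$.
\end{proof}

\section{Comparing two embeddings}\label{sec_comp}

There are finitely many $\Gamma$-orbits of turns. So we can fix $k\geq 1$, independently of~$N$, such that every turn that lies on a cycle lies on a cycle of length at most~$k$. Two embeddings \emph{agree near} a vertex~$v$ if they give the same spin to every vertex at distance at most~$k$ from~$v$.

Suppose that $\varphi$ and $\psi$ agree near~$v$, and let $C$ be a directed indecomposable cycle through~$v$. We call a $C$-path \emph{flipped} if it lies on the left of~$C$ in one of the two embeddings and on the right in the other. By~(P2), the ends of a flipped path have distance more than~$k$ from~$v$. Viewing $C$ as a circle, we define the \emph{span} of a flipped path as the open arc of~$C$ between its ends that does not contain~$v$.

\begin{lem}\label{lem_span}
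The closure of every span is a shortest path of~$G$.
\end{lem}

\begin{proof}
Consider two $C$-paths whose four ends are distinct and alternate on~$C$. If the paths meet, they lie on the same side of~$C$ in every embedding. If not, they lie on different sides in every embedding, by~(P3). So if one of them is flipped, then both are.

Let $J$ be a component of the union of all spans. This is an open arc whose ends $s,t$ are ends of flipped paths and lie in no span. The other open $s$--$t$ arc $J'$ of~$C$ contains~$v$. It suffices to prove that the closure of~$J$ is a shortest path.

Suppose that a $C$-path $Q$ joins $J$ to~$J'$. Its end in~$J$ lies in the span of some flipped path. As this span is contained in~$J$, the ends of the two paths alternate. Thus $Q$ is flipped. But then its span contains $s$ or~$t$, which is impossible. Hence $\{s,t\}$ separates, in~$G$, the vertices in~$J$ from those in~$J'$.

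If $J$ contains no vertex, then $d(s,t)=1$. Otherwise the turn of~$C$ with middle vertex~$s$ has one end in~$J$ and one in~$J'$. It lies on a cycle of length at most~$k$, and this cycle must pass through~$t$. In both cases $d(s,t)\leq k$. On the other hand, $J'$ has length at least $d(s,v)+d(v,t)>2k$. So the shortest $s$--$t$ path that $C$ contains by Lemma~\ref{lem_basic} is the closure of~$J$.
\end{proof}

\begin{prop}\label{prop_local}
Let $p=uvw$ be a turn with $\CF(p)\neq\emptyset$. If $\varphi$ and $\psi$ agree near~$v$, then $\lambda(\varphi,p)=\lambda(\psi,p)$.
\end{prop}

\begin{proof}
Let $C$ and $D$ be the leftmost cycles at~$p$ for $\varphi$ and for~$\psi$, respectively. In~$\varphi$ we have $L(C)\sub L(D)$, so $D$ avoids the left side of~$C$. In~$\psi$ we have $L(D)\sub L(C)$, so $D$ avoids the right side of~$C$. Hence every $C$-path in~$D$ is flipped.

The $w$--$u$ path $D-v$ is a concatenation of edges of $C-v$ and of $C$-paths. Replace each of these $C$-paths with the closure of its span. By Lemma~\ref{lem_span}, this does not increase the length. The result is a walk in the path $C-v$ from one of its ends to the other. Thus $|C|\leq|D|$, and $|D|\leq|C|$ holds by symmetry.
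\end{proof}

\section{Counting lengths}\label{sec_count}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $p_1,\ldots,p_m$ represent the $\Gamma$-orbits of turns. Let $b_j$ be the number of ways to assign spins to the vertices at distance at most~$k$ from the middle vertex of~$p_j$. These numbers are finite and do not depend on~$N$.

Fix an embedding~$\varphi$, and let $C$ be an indecomposable cycle of length at most~$N$. By Proposition~\ref{prop_attained}, we have $|C|=\lambda(\varphi,\alpha(p_j))$ for some $j$ and some $\alpha\in\Gamma$. Now $\varphi\circ\alpha$ is again an embedding of~$G$, and $\alpha$ maps $\CF(p_j)$ onto $\CF(\alpha(p_j))$. Therefore
\[
|C|=\lambda(\varphi,\alpha(p_j))=\lambda(\varphi\circ\alpha,p_j).
\]
By Proposition~\ref{prop_local}, the number $\lambda(\psi,p_j)$ takes at most $b_j$ values as $\psi$ ranges over all embeddings of~$G$. So the indecomposable cycles of length at most~$N$ have at most $b_1+\dots+b_m$ different lengths.

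Since $N$ was arbitrary, the indecomposable cycles of~$G$ have bounded length. By local finiteness each vertex lies on finitely many of them, so they form finitely many $\Gamma$-orbits. They generate all closed walks by Lemma~\ref{lem_basic}.
\end{proof}

\section{Fundamental group, homology and accessibility}\label{sec_cor}

Let $G$ be the Cayley graph of a group with finite generating set~$S$, with base vertex~$1$. For $g\in\FF_S$, let $P_g$ be the walk from~$1$ with label~$g$. The action in Theorem~\ref{thm_pi} lets $g$ send the class of a closed walk $W$ at~$1$ to the class of $P_gW_gP_g^{-1}$, where $W_g$ is the translate of~$W$ that starts at the end of~$P_g$.

\begin{proof}[Proof of Theorem~\ref{thm_pi}]
By Theorem~\ref{thm_main}, there is some $n\geq2$ such that $\pi_1(G)$ is generated by the classes $[PWP^{-1}]$, where $W$ is a closed walk of length at most~$n$ and $P$ is a walk from~$1$ to the first vertex of~$W$. Such a class is the image, under the label of~$P$, of the class of a closed walk of length at most~$n$ at~$1$. There are only finitely many of the latter.
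\end{proof}

Under the usual identification of $\pi_1(G)$ with the normal subgroup of relations in~$\FF_S$, the action is conjugation. So Theorem~\ref{thm_pi} contains Droms's theorem.

\begin{proof}[Proof of Theorem~\ref{thm_hom}]
The classes of the closed walks generate $H_1(G;\mathbb Z)$. If $\CF$ generates a closed walk, then the homology class of this walk is an integer combination of directed cycles from~$\CF$. Now apply Theorem~\ref{thm_main}.
\end{proof}

The same cycles generate the cycle space over~$\mathbb F_2$. By \cite[Theorem~3.2]{H-Access}, a quasi-transitive graph is accessible as soon as finitely many orbits of cycles generate its cycle space. As in~\cite{H-Planar}, this yields Dunwoody's theorem~\cite{Dunwoody}: in a locally finite quasi-transitive planar graph, a bounded number of vertices suffices to separate any two ends.

\section{Nested generating sets}\label{sec_nested}

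Nothing in this section is used above. A graph is \emph{finitely separable} if for any two vertices some finite set of edges separates them. In a plane graph, a cycle \emph{crosses} another if it meets both of its sides; this relation is symmetric. A set of cycles is \emph{nested} if no two of them cross. In a $3$-connected planar graph, crossing does not depend on the embedding, by the uniqueness theorem of Whitney~\cite{Whitney} and Imrich~\cite{Imrich}.

We break ties between cycles by counting crossings, as in \cite{DK,H-Planar}, and combine the counts into one lexicographic weight in the manner of Bergman~\cite{Bergman}.

\begin{thm}[Hamann]\label{thm_nested}
To each $3$-connected finitely separable planar graph one can assign a nested set of indecomposable cycles that generates all closed walks, in a way that commutes with graph isomorphisms.
\end{thm}

\begin{proof}
Two vertices are joined by only finitely many paths of any given length. This follows by induction on the length, since each such path uses an edge from a fixed finite set. A cycle that crosses a cycle $C$ has two vertices on~$C$. So the number $\mu_i(C)$ of cycles of length~$i$ that cross~$C$ is finite. The weights
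\[
\omega(C)=(|C|,\mu_3(C),\ldots,\mu_{|C|}(C))
\]
are well-ordered lexicographically. Let $\NF$ consist of the cycles that are not generated by cycles of smaller weight. These are indecomposable and generate all closed walks, and their definition is invariant under isomorphisms.

Suppose that $C,D\in\NF$ cross, where $\omega(C)\leq\omega(D)$. Then $C\cup D$ is $2$-connected, and each side of~$C$ contains a face $F$ of $C\cup D$ with $\omega(\partial F)\geq\omega(C)$; likewise for~$D$. As in the proof of Lemma~\ref{lem_faces}, we find faces $F,F'$ separated both by~$C$ and by~$D$ with
\begin{equation}\label{eq_weight}
\omega(\partial F)\geq\omega(C)\quad\text{and}\quad\omega(\partial F')\geq\omega(D).
\end{equation}
The edge count in~\eqref{eq_count} shows that $|\partial F|=|C|$ and $|\partial F'|=|D|$, and that each edge lies on exactly as many of $\partial F,\partial F'$ as of $C,D$.

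Consequently, an edge of $C\cup D$ outside $\partial F$ lies on $\partial F'$ and on just one of $C,D$, and the other one separates it from~$F$. Moreover, any third face borders on $F$ or~$F'$ along an edge that lies on just one of $C,D$, so exactly one of $C,D$ separates it from~$F$. Thus every edge of the graph outside the closure of~$F$ is separated from~$F$ by $C$ or by~$D$. So a cycle that crosses $\partial F$ crosses $C$ or~$D$, and the same holds for~$\partial F'$. A cycle that crosses both $\partial F$ and $\partial F'$ meets $F$ and~$F'$, so it crosses both $C$ and~$D$. Hence
\[
\mu_i(\partial F)+\mu_i(\partial F')\leq\mu_i(C)+\mu_i(D)\quad\text{for all }i.
\]
For $i=|C|$ this inequality is strict, since $C$ crosses $D$ but neither face boundary. So there is a least $i\leq|C|$ with $\mu_i(\partial F)\neq\mu_i(C)$ or $\mu_i(\partial F')\neq\mu_i(D)$. For this~$i$, the inequality contradicts~\eqref{eq_weight}.
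\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergman} G.M.~Bergman, \emph{On groups acting on locally finite graphs}, Ann. of Math. \textbf{88} (1968), 335--340.

\bibitem{Bowditch} B.H.~Bowditch, \emph{Notes on Maskit's Planarity Theorem}, Enseign. Math. \textbf{68} (2022), 1--24.

\bibitem{DD} W.~Dicks and M.J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Droms} C.~Droms, \emph{Infinite-ended groups with planar Cayley graphs}, J. Group Theory \textbf{9} (2006), 487--496.

\bibitem{DSS} C.~Droms, B.~Servatius and H.~Servatius, \emph{The structure of locally finite two-connected graphs}, Electron. J. Combin. \textbf{2} (1995), R17.

\bibitem{Dunwoody} M.J.~Dunwoody, \emph{Planar graphs and covers}, arXiv:0708.0920.

\bibitem{DK} M.J.~Dunwoody and B.~Kr\"on, \emph{Vertex cuts}, J. Graph Theory \textbf{80} (2015), 136--171.

\bibitem{FF} L.R.~Ford and D.R.~Fulkerson, \emph{Maximal flow through a network}, Canad. J. Math. \textbf{8} (1956), 399--404.

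\bibitem{Giocanti} U.~Giocanti, \emph{A note on the structure of locally finite planar quasi-transitive graphs}, Electron. J. Combin. \textbf{32} (2025), P3.50.

\bibitem{H-Access} M.~Hamann, \emph{Accessibility in transitive graphs}, Combinatorica \textbf{38} (2018), 847--859.

\bibitem{H-Planar} M.~Hamann, \emph{Planar transitive graphs}, Electron. J. Combin. \textbf{25} (2018), P4.8; arXiv:1511.08777.

\bibitem{Imrich} W.~Imrich, \emph{On Whitney's theorem on the unique embeddability of $3$-connected planar graphs}, Recent Advances in Graph Theory, Academia, Prague, 1975, 303--306.

\bibitem{Maskit} B.~Maskit, \emph{A theorem on planar covering surfaces with applications to $3$-manifolds}, Ann. of Math. \textbf{81} (1965), 341--355.

\bibitem{MP} J.~Matuschke and B.~Peis, \emph{Lattices and maximum flow algorithms in planar graphs}, arXiv:1211.2189.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, 2001.

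\bibitem{TW} C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser.~B \textbf{58} (1993), 248--268.

\bibitem{Whitney} H.~Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932), 150--168.

\end{thebibliography}

\end{document}
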